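# A Komori-type classification for positive MV-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini, Aglianò and Fioravanti classified the varieties that *consist of* positive MV-algebras. We classify all varieties *generated by* positive MV-algebras, or equivalently all classes of positive MV-algebras defined by equations. The proper ones correspond to the bounded downsets of an explicit, decidable preorder, and the earlier theorem is the case of length zero. In contrast with Komori's theorem for MV-algebras, there are continuum many. We also prove that the previously known ones are the only finitely based ones. In particular, the negation-free reduct of the standard MV-algebra has no finite equational basis.

## 1. Known results and new results

We work in the signature $\{\vee,\wedge,\oplus,\odot,0,1\}$. *Positive MV-algebras* are the subreducts of MV-algebras in this signature. They form a finitely axiomatized quasivariety $\mathsf{MV}^+$, which is not a variety [3] and is contained in the variety of MV-monoids [1].

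We write $V(\mathcal K)$ for the variety generated by $\mathcal K$. We regard $[0,1]$ and $Ł_n=\{0,\frac1n,\dots,1\}$ as positive MV-algebras, and we use the following subreducts of Chang's algebra:
$$C^\Delta=\{0,\varepsilon,2\varepsilon,\dots\}\cup\{1\},\qquad C^\nabla=\{0\}\cup\{\dots,1-2\varepsilon,1-\varepsilon,1\}.$$
Identifying all elements other than $0$ and $1$ gives three-element quotients $C_2^\Delta$ and $C_2^\nabla$. These are not in $\mathsf{MV}^+$ [2, 3].

### Previous work

Komori [8] classified the varieties of MV-algebras. There are countably many, and all are finitely based (see [4, Ch. 8]). To my knowledge, the best result for positive MV-algebras is the following.

**Theorem** (Abbadini–Aglianò–Fioravanti [2, Theorems 7.9, 7.12, 8.18]). *The varieties contained in $\mathsf{MV}^+$ are exactly the varieties $\mathcal V_I=V(\{Ł_n:n\in I\})$, where $I$ is a finite divisor-closed set of positive integers. They are pairwise distinct and finitely based.*

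The same paper determines the covers of $V(Ł_1)$ among the varieties of MV-monoids. Related results include:

- natural dualities for $V(Ł_n)$ [9];
- the classification of varieties of commutative idempotent distributive $\ell$-monoids [11];
- the classification of varieties of pointed Abelian $\ell$-groups [6];
- decidability of the universal theory of commutative distributive $\ell$-monoids [5].

Call a class *equational in $\mathsf{MV}^+$* if it consists of all positive MV-algebras satisfying some set of equations. The theorem above covers only those equational classes that are closed under all homomorphic images. It therefore excludes every class containing $C^\Delta$ or $C^\nabla$. We remove this restriction.

Let $\mathcal L$ be the lattice of varieties generated by positive MV-algebras. The maps $\mathcal K\mapsto V(\mathcal K)$ and $\mathcal V\mapsto\mathcal V\cap\mathsf{MV}^+$ identify the equational classes in $\mathsf{MV}^+$ with the members of $\mathcal L$. The largest member is $V([0,1])$.

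### The invariants

A *word* is a sequence $\sigma=(\sigma_1,\dots,\sigma_k)$, $k\ge0$, over the three letters $+,-,\pm$, in which consecutive letters differ and $\pm$ may occur only last.

A *pattern* $P$ of *length* $k$ consists of:

- a word $\sigma$ of length $k$;
- a finitely generated free abelian group $A$ and a homomorphism $\chi:A\to\mathbb Q/\mathbb Z$;
- if $k\geq1$, two chains of direct summands $A=A_1\supseteq\dots\supseteq A_k$ and $A=H_1\supseteq\dots\supseteq H_k$, with $A_i\subseteq H_i$.

The *rank* of $P$ is $|\chi(A)|$.

Put $P\le P'$ if there are a nondecreasing map $f:\{1,\dots,k\}\to\{1,\dots,k'\}$ and a homomorphism $h:A\to A'$ such that $\chi'h=\chi$ and, for all $i\le k$,
$$\sigma'_{f(i)}\in\{\sigma_i,\pm\},\qquad h(A_i)\subseteq A'_{f(i)},\qquad h(H_i)\subseteq H'_{f(i)}.$$

This is a preorder. It is decidable, since for each $f$ the conditions on $h$ are linear equations and congruences over $\mathbb Z$. If $P\le P'$, then the rank of $P$ divides that of $P'$. The converse holds if $P$ has length zero, because $A$ is free. A downset of patterns is *bounded* if the ranks of its members are bounded.

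### New results

Lemma 5 constructs from each pattern $P$ a totally ordered positive MV-algebra $B_P$.

**Theorem A (classification).** *The map*
$$D\longmapsto \mathcal W_D=V(\{B_P:P\in D\})$$
*is an order isomorphism from the bounded downsets of patterns onto $\mathcal L\setminus\{V([0,1])\}$. In particular, $\mathcal L$ is distributive, and $B_P\in V(B_Q)$ if and only if $P\le Q$.*

*Downsets containing only patterns of length zero give exactly the varieties $\mathcal V_I$. Every other member of $\mathcal L$ contains $C^\Delta$ or $C^\nabla$.*

Let $I(\mathcal V)=\{n:Ł_n\in\mathcal V\}$. This is a complete invariant for the varieties classified in [2]. Let $S_n$ be the positive reduct of the Komori chain $\Gamma(\frac1n\mathbb Z\times_{\rm lex}\mathbb Z)$.

**Theorem B (size).**

1. *The members of $\mathcal L$ with $I(\mathcal V)=\{1\}$ form a countably infinite lattice, listed explicitly in Section 5.*
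2. *For every other nonempty finite divisor-closed set $I$, there are $2^{\aleph_0}$ members of $\mathcal L$ with $I(\mathcal V)=I$. For each $n\ge2$, there are $2^{\aleph_0}$ members of $\mathcal L$ below $V(S_n)$.*

*In particular, there are $2^{\aleph_0}$ varieties of MV-monoids.*

**Theorem C (finite bases).** *No subvariety of $V([0,1])$ containing $C^\Delta$ or $C^\nabla$ has an equational basis in finitely many variables. Hence a member of $\mathcal L$ is finitely based if and only if it is one of the $\mathcal V_I$.*

Section 7 adds a short extension of the covering theorem of [2] from $V(Ł_1)$ to every nontrivial $\mathcal V_I$.

## 2. Equations and strict linear inequalities

Let $G$ be a totally ordered $\mathbb Q$-vector space with a strong unit $1>0$. A *chain* will mean a submonoid $M$ of such a $G$ that contains $1$ and $-1$. Its unit interval $\Gamma(M)=\{x\in M:0\le x\le1\}$ is a positive MV-algebra, with
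$$x\oplus y=(x+y)\wedge1,\qquad x\odot y=(x+y-1)\vee0.$$

The map $\varphi(x)=\sup\{q\in\mathbb Q:q\le x\}$ is an order-preserving homomorphism $G\to\mathbb R$. The image $\varphi(M)$ is either $\frac1n\mathbb Z$ or dense in $\mathbb R$ [2, Lemma 4.25]. We say that $M$ has *rank* $n$ or $\infty$, respectively.

We use the following standard fact.

**(F)** *If $X$ is a finite set of nonzero elements of a finitely generated totally ordered abelian group, then some homomorphism to $\mathbb Z$ preserves the strict sign of every element of $X$.*

Indeed, the group is free, and no nontrivial nonnegative rational combination of the elements $|x|$ vanishes. Gordan's theorem of the alternative then gives the homomorphism.

**Lemma 1.** *Every member of $\mathcal L$ is generated by the algebras $\Gamma(M)$ that it contains.*

*Proof.* By Chang's subdirect representation theorem and Mundici's equivalence [4], a positive MV-algebra is a subdirect product of subalgebras $B$ of algebras $\Gamma(G)$, with $G$ as above after passing to the divisible hull. For $x,y\in B$, the sum $x+y$ equals $x\oplus y$ or $1+(x\odot y)$. So $B+\mathbb Z$ is a chain, and its unit interval is $B$. ∎

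A *system* is a finite set of strict inequalities $g(x_1,\dots,x_r)>0$, where each $g$ is an affine form with rational coefficients. It is *solvable in $M$* if it has a solution in $M^r$, the forms being evaluated in $G$.

**Lemma 2.** *Let $M$ be a chain and $\mathcal M$ a class of chains. Then $\Gamma(M)\in V(\Gamma(\mathcal M))$ if and only if every system solvable in $M$ is solvable in some member of $\mathcal M$.*

*Proof.* Write $\langle z\rangle=(z\vee0)\wedge1$.

For any term $t$, distributing addition over $\vee$ and $\wedge$ expresses $t(\langle x_1\rangle,\dots,\langle x_r\rangle)$ as a lattice combination of affine forms, independently of the chain. So the failure of a given equation in the unit interval of a chain is equivalent to the solvability of one of finitely many fixed systems. This proves "if".

Conversely, suppose that a nonempty system is solvable in $M$ but in no member of $\mathcal M$. Translating variables by integers does not affect solvability in any chain, so we may assume there is a solution $a\in\Gamma(M)^r$. After clearing denominators and adding a common form, the system reads
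$$p_1>q,\ \dots,\ p_m>q,$$
where all coefficients are integers and those of the variables are nonnegative.

For every such form $p$, the function $\langle p\rangle$ on unit intervals is given by a term that does not depend on the chain. This follows by induction from
$$\langle z+x\rangle=\langle z+1\rangle\odot(x\oplus\langle z\rangle)\qquad(0\le x\le1),$$
which is checked separately for $z\ge0$ and $z\le0$ (compare [2, Lemma 8.6]).

Choose $c\in\mathbb Z$ with $c\le q(a)<c+1$. The inequality of terms
$$\textstyle\bigwedge_i\langle p_i-c\rangle\le\langle q-c\rangle$$
holds throughout $\Gamma(\mathcal M)$ and fails at $a$. ∎

**Lemma 3.** *$V(\Gamma(\mathcal M))=V([0,1])$ if and only if the ranks of the members of $\mathcal M$ have no finite bound.*

*Proof.* Suppose that $a$ solves a system in some chain. Clear denominators and apply (F) to $1$ and the values $g(a)$, in the group generated by $1,a_1,\dots,a_r$. The resulting homomorphism $\lambda$ gives a rational solution $(\lambda(a_j)/\lambda(1))_j$.

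The set of real solutions is therefore nonempty and open. It meets $\varphi(M)^r$ whenever $M$ has infinite or sufficiently large rank, and any preimage under $\varphi$ of a real solution is a solution. By Lemmas 1 and 2, a class with no finite rank bound generates $V(\mathsf{MV}^+)$. This applies in particular to $\{\mathbb R\}$.

If all ranks are at most $N$, then $\frac1{3N}<x<\frac1{2N}$ is solvable in $\mathbb R$ but in no member of $\mathcal M$. Now apply Lemma 2. ∎

## 3. The pattern of a tuple

A *tuple* will mean $a=(a_1,\dots,a_r)\in G^r$ with every $\varphi(a_j)$ rational. It generates the chain
$$M_a=\mathbb Z+\mathbb Na_1+\dots+\mathbb Na_r,$$
where $0\in\mathbb N$. Every chain of finite rank is a directed union of chains of this form.

Let $A=\mathbb Z^r$, with standard basis $e_1,\dots,e_r$. For $v\in A$ put
$$\chi(v)=\varphi(v\cdot a)+\mathbb Z,\qquad \iota(v)=v\cdot a-\varphi(v\cdot a).$$
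Thus $\iota(v)$ is the infinitesimal part of $v\cdot a$.

In $G$, write $x\preccurlyeq y$ if $|x|\le m|y|$ for some $m\in\mathbb N$. The classes of the associated equivalence relation are the Archimedean classes.

List the Archimedean classes of the nonzero elements $\iota(e_j)$ in decreasing order. Label a class $+$, $-$ or $\pm$ according as the $\iota(e_j)$ in it are all positive, all negative, or of both signs. Partition the indices $j$ into *blocks* $E_1,\dots,E_k$, in decreasing order of magnitude, as follows.

- The first class labelled $\pm$, if there is one, together with all later classes, forms the last block. This block is labelled $\pm$.
- The other classes are grouped into maximal runs with the same label.
- Indices with $\iota(e_j)=0$ are added to the last block.

If $\iota=0$, put $k=0$ and form no blocks. The labels of the blocks form a word $\sigma$.

Choose $u_i\in E_i$ with $|\iota(e_{u_i})|$ maximal, and define
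$$A_i=\operatorname{span}_{\mathbb Z}\{e_j:j\in E_i\cup\dots\cup E_k\},\qquad H_i=\{v\in A:\iota(v)\preccurlyeq\iota(e_{u_i})\}.$$
Each $A/H_i$ is torsion-free, so $H_i$ is a direct summand. Also $A_i\subseteq H_i$ and $A_1=A$. We have thus defined a pattern $P(a)$, whose rank equals that of $M_a$.

By convention $H_{k+1}=0$. Note that $e_j\in H_i\setminus H_{i+1}$ for $j\in E_i$.

**Lemma 4.** *Let $w\in\mathbb N^r\cap H_i$, where $1\le i\le k$. Then $w\in A_i$. If moreover $w\notin H_{i+1}$, $\iota(w)\ne0$ and $\sigma_i\neq\pm$, then $\iota(w)$ has sign $\sigma_i$.*

*Proof.* Assume $w\ne0$, and let $E_t$ be the first block meeting its support. Then $w\in A_t$.

If $t<k$, the contributions of $E_t$ to $\iota(w)$ all have sign $\sigma_t$, and they lie in larger Archimedean classes than all other contributions. Hence $w\notin H_{t+1}$ and $\iota(w)$ has sign $\sigma_t$.

If $t=k$, then again $w\notin H_{t+1}$. If also $\sigma_k\ne\pm$, every contribution is zero or has sign $\sigma_k$.

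In both cases $t$ is the largest index with $w\in H_t$, and the assertions follow. ∎

**Lemma 5.** *For every pattern $P$ there is a tuple $a$ with $P\le P(a)\le P$.*

*Proof.* If $P$ has length zero and rank $n$, take $a=(\frac1n)$.

Let $k\geq 1$. Choose a basis $X$ of $A$ containing a basis of each $A_i$. For $e\in X$, let $d(e)$ be the largest $i$ with $e\in A_i$, and choose $q_e\in\mathbb Q$ representing $\chi(e)$. Choose decompositions $H_i=L_i\oplus H_{i+1}$, with $H_{k+1}=0$, so that $A=L_1\oplus\dots\oplus L_k$.

With new symbols $t_i$, form
$$G=\mathbb Q1\oplus\mathbb Qt_1\oplus(\mathbb Q\otimes L_1)\oplus\dots\oplus\mathbb Qt_k\oplus(\mathbb Q\otimes L_k).$$
Give each $\mathbb Q\otimes L_i$ any total vector-space order. Let $t_i$ be negative if $\sigma_i=-$, and positive otherwise. Order $G$ lexicographically, with earlier summands dominant.

Let the entries of $a$ be
$$t_1,\dots,t_k,\qquad q_e+t_{d(e)}+e\quad(e\in X),$$
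together with $-t_k$ if $\sigma_k=\pm$.

Since $e\in H_{d(e)}$, the element $t_{d(e)}+e$ has the sign and the Archimedean class of $t_{d(e)}$. Hence $P(a)$ has word $\sigma$. Its $i$-th $H$-group consists of the vectors $v$ for which $\iota(v)$ lies in the sum of the summands from $\mathbb Qt_i$ onward.

Take $f$ to be the identity in both directions. The map sending $v$ to the $A$-component of $\iota(v)$ witnesses $P(a)\le P$.

For $P\le P(a)$, let $h(e)$ be the basis vector of the entry $q_e+t_{d(e)}+e$ minus the basis vector of the entry $t_{d(e)}$. This map respects $\chi$ and the groups $A_i$. It respects the groups $H_i$ because $\iota h$ is the inclusion of $A$ in $G$. ∎

For each $P$, fix the tuple $a$ given by this construction, and put $B_P=\Gamma(M_a)$.

## 4. Proof of the classification

In this section, unprimed symbols refer to a tuple $a$ and primed symbols to a tuple $b$.

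**Proposition 6 (transfer).** *If $P(a)\le P(b)$, then every system solvable in $M_a$ is solvable in $M_b$.*

*Proof.* Let $(f,h)$ witness $P(a)\le P(b)$, and let $n'$ be the rank of $P(b)$. The map $h$ need not respect positivity or order. We shall correct it one block at a time.

*Step 1: reduction.* Each element of $M_a$ is an integer plus a nonnegative integer combination of the $a_j$. Substituting the corresponding forms for the variables, we may assume that $a$ itself solves the system.

Write the inequalities as $c+v\cdot x>0$, with $c\in\mathbb Z$ and $v\in A$. For each of them, $c+\varphi(v\cdot a)\ge0$. Let $F$ be the set of vectors $v$ occurring in an inequality for which equality holds. Then $\iota(v)>0$ for $v\in F$.

It suffices to find a homomorphism $h^*:A\to A'$ such that
$$\chi'h^*=\chi,\qquad h^*(e_j)\in\mathbb N^{r'}\ \text{ for all }j,\qquad \iota'h^*(v)>0\ \text{ for }v\in F.\tag{1}$$
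Indeed, there are then integers $c_j$ such that $x_j=h^*(e_j)\cdot b+c_j\in M_b$ satisfies $\varphi(x_j)=\varphi(a_j)$. For every inequality of the system,
$$c+v\cdot x=c+\varphi(v\cdot a)+\iota'h^*(v)>0.$$

If $k=0$, then $F=\emptyset$, and we obtain (1) by adding large multiples of $n'$ to the coordinates of each $h(e_j)$. Assume from now on that $k\ge1$.

*Step 2: functionals on $A$.* Order $A$ totally by declaring $v>0$ when $\iota(v)>0$, and by using on $\ker\iota$ the lexicographic order of $\mathbb Z^r$, reversed if $\sigma_k=-$. The subgroups $H_i$ are convex. If $\sigma_i\neq\pm$, then every $e_j$ with $j\in E_i$ has sign $\sigma_i$ in this order.

Let $l$ be the least index with $\sigma'_{f(l)}=\pm$, or $l=k$ if there is none. For the rest of the proof, merge $E_l,\dots,E_k$ into one block, again called $E_l$, and redefine $H_{l+1}=0$. The groups $A_i$ and $H_i$ for $i\le l$ are unchanged.

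The sets $F_i=F\cap(H_i\setminus H_{i+1})$, for $i\le l$, partition $F$. Applying (F) to $A/H_{i+1}$ gives a homomorphism $\lambda_i:A\to\mathbb Z$ that vanishes on $H_{i+1}$, is positive on $F_i$, and preserves the sign of $e_j$ for $j\in E_i$.

*Step 3: correction maps.* Fix $i\le l$ and put $p=f(i)$. Define a homomorphism $\psi_i:H'_p\to\mathbb R$ by
$$\psi_i(w)=\sup\{q\in\mathbb Q:\ q\,|\iota'(e'_{u'_p})|\le\iota'(w)\}.$$
If $\psi_i(w)>0$, then $\iota'(w)>0$. Call a vector of $\mathbb R\otimes A'_p$ *interior* if all its coordinates in $E'_p\cup\dots\cup E'_{k'}$ are positive.

We claim that there is a homomorphism $g_i:A\to A'_p$ such that
$$g_i(H_{i+1})=0,\qquad g_i(e_j)\text{ is interior for }j\in E_i,\qquad\psi_ig_i(v)>0\text{ for }v\in F_i.\tag{2}$$

Suppose first that $\sigma'_p\ne\pm$. Then $E_i$ was not enlarged in Step 2, and $\sigma_i=\sigma'_p$. Let $s\in\{1,-1\}$ be this sign, and let $z$ be the sum of the standard basis vectors of $A'_p$. On these basis vectors $s\psi_i$ is nonnegative, and it equals $1$ on $e'_{u'_p}$. Hence $s\psi_i(z)>0$, and $g_i(v)=s\lambda_i(v)z$ satisfies (2).

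Suppose next that $\sigma'_p=\pm$. Then $i=l$, so the first condition of (2) is vacuous. By the definition of a $\pm$ block, $\psi_i$ takes both signs on the standard basis of $A'_p$. Its real linear extension therefore maps the interior vectors onto $\mathbb R$, and the rational interior vectors have dense image.

For each $j\le r$, choose a rational interior vector $z_j$ with $\psi_i(z_j)$ so close to $\lambda_i(e_j)$ that $\sum_jv_j\psi_i(z_j)>0$ for all $v\in F_i$. Multiply all the $z_j$ by a common positive denominator, and put $g_i(e_j)=z_j$. This proves the claim.

*Step 4: combining the corrections.* Put
$$h^*=h+N_1g_1+\dots+N_lg_l,$$
where the $N_i$ are positive multiples of $n'$. Then $\chi'h^*=\chi$.

If $v\in H_i$, then $g_t(v)=0$ for $t<i$. Thus
$$h^*(v)=N_ig_i(v)+\Big(h(v)+\sum_{t>i}N_tg_t(v)\Big).$$
The bracket does not depend on $N_1,\dots,N_i$. It lies in $H'_{f(i)}$, and it lies in $A'_{f(i)}$ when $v\in A_i$.

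Choose $N_l,N_{l-1},\dots,N_1$ in this order. By (2), a sufficiently large $N_i$ gives $h^*(e_j)\in\mathbb N^{r'}$ for $j\in E_i$, and $\psi_ih^*(v)>0$ for $v\in F_i$. So (1) holds. ∎

**Proposition 7 (separation).** *For every tuple $a$ and every $N\ge1$, there is a system solved by $a$ with the following property: if it is solvable in a chain $M_b$ of rank at most $N$, then $P(a)\le P(b)$.*

*Proof.* Let $n$ be the rank of $P(a)$, and let $s_i\in\{1,-1\}$ be the sign of $\iota(e_{u_i})$. If $\sigma_k=\pm$, choose $u^*\in E_k$ such that $\iota(e_{u^*})$ has the Archimedean class of $\iota(e_{u_k})$ and the opposite sign.

Write $y_j=x_j-\varphi(a_j)$ and $z_i=s_iy_{u_i}$. Consider the following system, where each inequality with an absolute value stands for two strict inequalities:

- (S1) $|y_j|<\frac1{2nN}$ for all $j$;
- (S2) $z_i>0$ and $|v\cdot y|<mz_i$, for all $i$ and all $v$ in a fixed basis of $H_i$;
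- (S3) $-ms_ky_{u^*}>z_k$, if $\sigma_k=\pm$.

For a sufficiently large integer $m$, the tuple $a$ is a solution.

Let $x$ be a solution in $M_b$, where $M_b$ has rank $n'\le N$. The difference $\varphi(x_j)-\varphi(a_j)$ lies in $\frac1{nn'}\mathbb Z$, so it is zero by (S1). Write $x_j$ as $h(e_j)\cdot b$ plus an integer, with $h(e_j)\in\mathbb N^{r'}$. This defines a homomorphism $h:A\to A'$ with
$$\chi'h=\chi,\qquad\iota'h(v)=v\cdot y.$$
If $k=0$, we are done.

Otherwise $\iota'h(e_{u_i})\neq0$ for each $i$, so $k'\ge1$. Define $f(i)$ by
$$h(e_{u_i})\in H'_{f(i)}\setminus H'_{f(i)+1}.$$
By (S2), $h(H_i)\subseteq H'_{f(i)}$. Since $e_{u_{i+1}}\in H_i$, the map $f$ is nondecreasing. If $e_j\in A_i$, then $h(e_j)\in\mathbb N^{r'}\cap H'_{f(i)}$. So Lemma 4 gives $h(A_i)\subseteq A'_{f(i)}$.

Finally, suppose that $\sigma'_{f(i)}\ne\pm$. By Lemma 4, this letter is the sign $s_i$. If $\sigma_i$ were $\pm$, then (S2) and (S3) would put $h(e_{u^*})$ in $H'_{f(i)}\setminus H'_{f(i)+1}$, with infinitesimal part of sign $-s_i$. This contradicts Lemma 4. Hence $\sigma_i$ is also the sign $s_i$. ∎

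**Proof of Theorem A.** By Lemma 2 and Proposition 6, $P\le Q$ implies $B_P\in V(B_Q)$. For the same reason, $\Gamma(M_a)$ and $B_{P(a)}$ generate the same variety for every tuple $a$.

Let $D$ be a downset with ranks at most $N$, and suppose $B_P\in\mathcal W_D$. Take the system of Proposition 7 for $N$ and the tuple defining $B_P$. By Lemma 2, it is solvable in the chain defining $B_Q$ for some $Q\in D$. Hence $P\le Q$. We have proved
$$B_P\in\mathcal W_D\iff P\in D.\tag{3}$$
So $D\mapsto\mathcal W_D$ is an order embedding. Its image omits $V([0,1])$ by Lemma 3.

Conversely, let $\mathcal V\in\mathcal L$ be different from $V([0,1])$. By Lemma 3, the chains $M$ with $\Gamma(M)\in\mathcal V$ have bounded finite rank. Thus $D=\{P:B_P\in\mathcal V\}$ is a bounded downset. By Lemma 1 and the description of these chains as directed unions, $\mathcal V$ is generated by the algebras $\Gamma(M_a)$ that it contains. Hence $\mathcal V=\mathcal W_D$.

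Bounded downsets are closed under binary unions and intersections, so $\mathcal L$ is distributive. Applying (3) to a principal downset gives the criterion for $B_P\in V(B_Q)$.

A pattern of length zero and rank $n$ gives $Ł_n$. Such patterns are ordered by divisibility of rank, and no pattern of positive length lies below one. This gives the varieties $\mathcal V_I$. Every pattern of positive length lies above one of the two patterns with $A=0$ and word $(+)$ or $(-)$. These give $C^\Delta$ and $C^\nabla$. ∎

## 5. Proof of Theorem B

By (3), $I(\mathcal W_D)$ is the set of ranks of members of $D$.

### Rank one

Here $\chi=0$, so we may always take $h=0$, and only the words matter.

A word ending in $\pm$ lies above every word, and it lies below no word without $\pm$. The corresponding variety is $V(S_1)$.

The other words are alternating. For them $f$ must be strictly increasing, so $\sigma\le\sigma'$ if and only if $\sigma=\sigma'$ or $\sigma$ is shorter than $\sigma'$.

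Let $\mathcal U_k^+$ and $\mathcal U_k^-$ be the varieties given by the alternating words of length $k\ge1$ beginning with $+$ and $-$. Listing the nonempty downsets gives the following complete list, without repetitions:
$$V(Ł_1);\qquad \mathcal U_k^+,\quad\mathcal U_k^-,\quad\mathcal U_k^+\vee\mathcal U_k^-\quad(k\ge1);\qquad\bigvee_k\mathcal U_k^+;\qquad V(S_1).$$
The only incomparable pairs are $\{\mathcal U_k^+,\mathcal U_k^-\}$. This proves part 1.

### Rank $n\ge2$

We use an integral version of the classical encoding of a linear operator by four subspaces, familiar from the work of Gelfand and Ponomarev.

For $d\ge1$, let $T$ be the cyclic shift of $\mathbb Z^d$, and put
$$A=\{(x,y,z,w)\in(\mathbb Z^d)^4:\ z\equiv x+y,\ \ w\equiv x+Ty\pmod n\}.$$
Let $\chi(x,y,z,w)=x_1/n+\mathbb Z$, where $x_1$ is the first coordinate of $x$.

Let $Q_d$ be the pattern with word $(+,-,+,-,+,-,+)$ and the following subgroups of $A$.

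| $i$ | $A_i$ | $H_i$ |
|---|---|---|
| 1 | $A$ | $A$ |
| 2 | $x=0$ | $A$ |
| 3 | $x=y=0$ | $A$ |
| 4 | $x=y=z=0$ | $A$ |
| 5 | $0$ | $w=0$ |
| 6 | $0$ | $z=w=0$ |
| 7 | $0$ | $y=z=w=0$ |

These subgroups are intersections of $A$ with rational subspaces, so they are direct summands. The pattern $Q_d$ has rank $n$.

**Lemma 8.** *If $Q_d\le Q_e$, then $d$ divides $e$.*

*Proof.* Let $(f,h)$ be a witness, and use primes for $Q_e$. The two words are equal and alternating, so $f$ is the identity. Hence $h$ respects the four coordinate subgroups
$$H_7,\qquad A_2\cap H_6,\qquad A_3\cap H_5,\qquad A_4.$$
Since $A$ has finite index in $(\mathbb Z^d)^4$, it follows that
$$h(x,y,z,w)=(h_1x,h_2y,h_3z,h_4w)$$
for rational matrices $h_1,\dots,h_4$.

For all $x,y\in\mathbb Z^d$, the vectors $(x,0,x,x)$ and $(0,y,y,Ty)$ belong to $A$, so their images belong to $A'$. Hence the four matrices are integral, and modulo $n$ we have
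$$h_3\equiv h_1\equiv h_4,\qquad h_3\equiv h_2,\qquad h_4T\equiv T'h_2.$$
Thus $h_1T\equiv T'h_1$, and so $h_1T^e\equiv h_1$.

The condition $\chi'h=\chi$ gives $(h_1x)_1\equiv x_1$ for all $x\in\mathbb Z^d$. Therefore
$$(T^ex)_1\equiv(h_1T^ex)_1\equiv(h_1x)_1\equiv x_1\pmod n$$
for all $x$. Since $n\ge2$, this forces $d\mid e$. ∎

Now let $I$ be finite and divisor-closed, with $n\in I$ and $n\ge2$. For a set $\Pi$ of primes, let $D_\Pi$ be the downset generated by the $Q_p$ with $p\in\Pi$ and the patterns of length zero with rank in $I$.

The set of ranks in $D_\Pi$ is $I$. By Lemma 8, for a prime $p$ we have $Q_p\in D_\Pi$ if and only if $p\in\Pi$. Theorem A therefore gives $2^{\aleph_0}$ distinct varieties with invariant $I$. There cannot be more, since there are only countably many equations.

Finally, $S_n=\Gamma(M_a)$ for $a=(\frac1n,\varepsilon,-\varepsilon)$. Its pattern has word $(\pm)$ and rank $n$, so it lies above every pattern of rank dividing $n$. Taking $I$ to be the set of divisors of $n$ puts all the varieties $\mathcal W_{D_\Pi}$ below $V(S_n)$. ∎

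## 6. Proof of Theorem C

Repnitskii [10] proved that the $\ell$-monoid of integers is not finitely based. For our signature we give a direct construction. It adapts the idea, due to Taylor and Zwicker [12], of using magic squares to build simple games that pass bounded tests for weightedness but are not weighted.

Fix $L\ge3$. The inequality
$$\bigwedge_{i=1}^L\bigoplus_{j=1}^Lx_{ij}\ \le\ \bigvee_{j=1}^L\bigoplus_{i=1}^Lx_{ij}\tag{4}$$
holds in $[0,1]$, since the least row sum of a real square matrix is at most its greatest column sum. We construct an algebra that fails (4) but satisfies every equation of $C^\Delta$ in at most $L-2$ variables.

Let $K$ be a totally ordered commutative monoid whose identity $0$ is its least element. Define $K^\Delta$ by adjoining a new top element $1$, with
$$x\oplus y=x+y,\qquad x\odot y=0\qquad(x,y\in K),$$
and with $1$ absorbing for $\oplus$ and neutral for $\odot$. Then $\mathbb N^\Delta\cong C^\Delta$. Submonoids give subalgebras, and surjective order-preserving monoid homomorphisms give surjective homomorphisms.

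**Step 1: a generic magic square.** For $s\in\mathbb N^{L\times L}$, let $|s|$ be the sum of its entries. Let $\rho_i$ and $\kappa_j$ be the indicator matrices of row $i$ and column $j$. Write $w\cdot s=\sum w_{ij}s_{ij}$.

Let $W$ be the affine space of real matrices whose row and column sums all equal $L$. We claim that some $w\in W$ has all entries greater than $L/(L+1)$ and satisfies
$$w\cdot s=L\ \Longrightarrow\ s\text{ is some }\rho_i\text{ or some }\kappa_j\qquad(s\in\mathbb N^{L\times L}).$$

The bound on the entries defines a neighbourhood of the all-one matrix in $W$. In this neighbourhood, $w\cdot s\le L$ implies $|s|\le L$, so only finitely many $s$ matter.

Suppose $w\cdot s=L$ for all $w\in W$. Then $|s|=L$, and $s$ is orthogonal to all matrices with zero row and column sums. Hence $s_{ij}=\alpha_i+\beta_j$ for some reals $\alpha_i,\beta_j$. Normalizing $\min\alpha_i=0$ makes all of them nonnegative integers. Since $|s|=L(\sum\alpha_i+\sum\beta_j)$, the matrix $s$ is a row or a column. Every other $s$ excludes only a proper affine subspace of $W$, which proves the claim.

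**Step 2: the monoid.** Fix such a $w$, and put
$$U=\{s:w\cdot s>L\}\cup\{\rho_1,\dots,\rho_L\}.$$
The set $U$ is closed under adding elements of $\mathbb N^{L\times L}$, and $s\notin U$ implies $|s|\le L$.

Write $s\lhd t$ if there is $r\in\mathbb N^{L\times L}$ with $s+r\notin U$ and $t+r\in U$. In that case $|s|\le L$ and $w\cdot(s+r)\le L\le w\cdot(t+r)$. So one of the following holds:

- (i) $w\cdot s<w\cdot t$;
- (ii) $s+r=\kappa_j$ and $t+r=\rho_i$ for some $i,j$. Then $w\cdot s=w\cdot t$, and $r$ is zero or the indicator of the cell $(i,j)$.

We cannot have both $s\lhd t$ and $t\lhd s$. Both would fall under (ii), giving $\rho_i+\rho_{i'}=\kappa_j+\kappa_{j'}$. But the left side has a zero row, since $L\ge3$, and the right side does not.

Define $s\sqsubseteq t$ to mean that $t\lhd s$ fails, that is, $s+r\in U$ implies $t+r\in U$ for every $r$. This is a translation-invariant preorder with least element $0$, and it is total by the preceding paragraph. Let $K$ be the quotient totally ordered monoid.

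We have $\kappa_j\lhd\rho_i$ for all $i,j$. So (4) fails in $K^\Delta$ when $x_{ij}$ is the class of the indicator of the cell $(i,j)$.

**Step 3: small subalgebras.** All members of $U$ are equivalent to $\rho_1$, so every element of $K$ has a representative $s$ with $|s|\le L$. Any $L-2$ elements of $K$ therefore lie in the image $K_Y$ of $\mathbb N^Y$, for some set $Y$ of at most $L(L-2)$ cells.

Some row $p$ has at least two cells outside $Y$. Let $(p,q)$ be one of them, and put $\delta=\kappa_q-\rho_p$.

Suppose $s,t\in\mathbb N^Y$ satisfy (ii). The support of $t$ contains at least $L-1$ cells of row $i$, so $i\ne p$. The support of $s$ then contains $(p,j)$, so $j\ne q$. Hence
$$\delta\cdot(t-s)=\delta\cdot(\rho_i-\kappa_j)=2.$$

It follows that there is a positive rational matrix $w'$ such that
$$s\lhd t\ \Longrightarrow\ w'\cdot s<w'\cdot t\qquad(s,t\in\mathbb N^Y).\tag{5}$$
Indeed, since $|s|\le L$, the conclusion holds for all $w'$ in a small neighbourhood of $w$ once $|t|$ exceeds a fixed bound. For the finitely many remaining pairs it holds at $w+\eta\delta$ for small $\eta>0$, and hence at a nearby rational matrix.

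Scale $w'$ to be integral. By (5), $w'\cdot s\le w'\cdot t$ implies $s\sqsubseteq t$. Thus $w'\cdot s\mapsto[s]$ is a well-defined order-preserving homomorphism from a submonoid of $\mathbb N$ onto $K_Y$. Consequently $K_Y^\Delta\in V(C^\Delta)$, and $K^\Delta$ satisfies every equation of $C^\Delta$ in at most $L-2$ variables.

**Step 4: conclusion.** Let $C^\Delta\in\mathcal V\subseteq V([0,1])$. If $\mathcal V$ had a basis in $L-2$ variables, then $K^\Delta$ would belong to $\mathcal V$, although it fails (4). As $L$ is arbitrary, $\mathcal V$ has no basis in finitely many variables.

Exchanging $\vee$ with $\wedge$, $\oplus$ with $\odot$, and $0$ with $1$ interchanges $C^\Delta$ and $C^\nabla$ and preserves $[0,1]$ up to isomorphism. This gives the other case.

The last assertion of Theorem C follows from Theorem A and the finite bases for the $\mathcal V_I$ given in [2]. ∎

## 7. Covers among all varieties of MV-monoids

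The case $I=\{1\}$ of the next statement is the classification of almost minimal varieties in [2, Theorem 4.28]. The general case follows quickly from the tools of that paper.

**Proposition 9.** *Let $I$ be nonempty, finite and divisor-closed. The covers of $\mathcal V_I$ in the lattice of varieties of MV-monoids are*
$$\mathcal V_I\vee V(C_2^\Delta),\qquad\mathcal V_I\vee V(C_2^\nabla),\qquad\mathcal V_{I\cup\{n\}},$$
*where $n\notin I$ and all proper divisors of $n$ belong to $I$.*

*Proof.* Let $\mathcal V$ be a variety of MV-monoids containing neither $C_2^\Delta$ nor $C_2^\nabla$. A subdirectly irreducible member has the form $\Gamma(M)$, where $M$ is a nontrivial totally ordered unital commutative monoid, not assumed cancellative, with a homomorphism $\varphi:M\to\mathbb R$ [2, Section 3 and Theorem 4.7].

The quotient $\Gamma(\varphi(M))$ lies in $\mathcal V$. Since $C_2^\Delta\in V([0,1])$, Lemma 3 gives $\varphi(M)=\frac1m\mathbb Z$ for some $m$. Moreover $\varphi^{-1}(\mathbb Z)=\mathbb Z$, since otherwise $C_2^\Delta$ or $C_2^\nabla$ would be a quotient of a subalgebra of $\Gamma(M)$ [2, Theorem 4.23].

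So $mx$ is an integer for every $x\in M$. This forces $M\cong\frac1d\mathbb Z$ for some $d$ [2, Proposition 8.10]. Hence $\mathcal V\subseteq\mathsf{MV}^+$, and $\mathcal V$ is some $\mathcal V_J$.

It follows that every cover of $\mathcal V_I$ is listed, and that the listed varieties $\mathcal V_{I\cup\{n\}}$ are covers. Finally, the lattice of varieties is distributive [7], and $V(C_2^\Delta)$ covers $V(Ł_1)=\mathcal V_I\cap V(C_2^\Delta)$ by [2, Theorem 4.28]. So $\mathcal V_I\vee V(C_2^\Delta)$ covers $\mathcal V_I$, and likewise for $C_2^\nabla$. ∎
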